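# Time-dependent limit laws for the order-parameter statistics in the Ising quantum chain

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine how the distribution of the order parameter of $\ell$ spins relaxes after a transverse-field quench from any ordered ground state. For a fixed quench, we prove that it approaches a mixture of two Gaussians in total variation when $\ell$ and the time $t$ grow at any relative rate. Within the ordered phase it therefore becomes stationary abruptly at $t\simeq(\tau/2)\log\ell$, where $\tau$ is the decay time of the magnetisation. For weak quenches, with $\ell$ comparable to the correlation length, we obtain the exact time-dependent scaling function, which depends on only two parameters. Its peaks are copies of the ground-state distribution, with an explicit weight. Its stationary limit is a Bessel law, which corrects an earlier scaling formula.**

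## 1 Introduction

After a global quench from an ordered state, the magnetisation of the Ising quantum chain decays exponentially [1]. This average does not tell us whether a block of spins has lost its order, or is still ordered with a random sign. To decide, one needs the full probability distribution function (PDF) of the block magnetisation.

Such distributions are accessible when the observable is quadratic in the fermions, as for the transverse magnetisation [2] or the number of domain walls [3]. The order parameter is not of this kind. Its PDF is known in the critical ground state [4], and after quenches it has mostly been studied by numerical, perturbative or mean-field methods [5–7]. The closest work is Collura's [8], which gives the exact *stationary* generating function for *zero initial field* in terms of a three-state classical chain. There the time evolution is computed numerically for 20 spins, and a "ground state plus Gaussian" scaling formula is proposed for small final fields. We know of no analytical result for the time-dependent PDF beyond the Gaussian behaviour at fixed time, which follows from general central limit theorems [9,10].

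Here we treat every ordered initial field, and we follow the PDF from the ordered regime to the stationary one. We do so in two complementary limits: large blocks at fixed quench, and weak quenches at fixed ratio of block size to correlation length.

Several ideas come from earlier work. The picture of ballistic kink pairs is due to Sachdev and Young [11] and to Rieger and Iglói [12]; we prove that it gives the exact PDF for weak quenches. The link between the PDF and the post-quench ground state was proposed in [5,8]. The decay rate $1/\tau$ was found by Calabrese, Essler and Fagotti [1].

The paper is arranged as follows.

- Sec. 2 fixes the fermionic description of the quench.
- Sec. 3 derives three estimates that are uniform in time.
- Sec. 4 gives the PDF for an arbitrary quench, and its relaxation time.
- Sec. 5 gives the scaling function for weak quenches.
- Sec. 6 identifies the ground-state component of the PDF.
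- Sec. 7 concludes. Appendices A–C contain the remaining calculations.

## 2 The model

We consider the infinite chain

$$H(h)=-\sum_j\left(\sigma^x_j\sigma^x_{j+1}+h\,\sigma^z_j\right).$$

It is prepared in the ground state at field $h_0\in[0,1)$ and evolves with a field $h>0$, $h\ne h_0$. We write $\int_k=\int_{-\pi}^{\pi}\frac{dk}{2\pi}$. The positive constants $C,c$ may change from line to line.

### 2.1 Majorana fermions

To the bond $(j,j+1)$ we attach the Majorana operators $\gamma_{j,1}=(\prod_{m<j}\sigma^z_m)\sigma^y_j$ and $\gamma_{j,2}=(\prod_{m\le j}\sigma^z_m)\sigma^x_{j+1}$. Then

$$B_j\equiv\sigma^x_j\sigma^x_{j+1}=-i\gamma_{j,1}\gamma_{j,2},\qquad \sigma^z_j=-i\gamma_{j-1,2}\gamma_{j,1},\qquad \sigma^x_{j-1}\sigma^z_j\sigma^x_{j+1}=-i\gamma_{j-1,1}\gamma_{j,2}.$$

A translation-invariant matrix has $2\times2$ blocks $A_{j,j'}=\int_k e^{ik(j-j')}A(k)$, and we identify it with its symbol $A(k)$. Define

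$$e_k\,e^{i\vartheta_k}=1-he^{-ik},\qquad e_k\geq 0,\qquad \epsilon_k=2e_k,\qquad O_h(k)=e^{i\vartheta_kK/2},$$

$$J=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad L=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The Hamiltonian is $\frac14\gamma^T\mathsf H\gamma$ with $\mathsf H=\epsilon\,O_hJO_h^*$. Its ground state has covariance $\Gamma_{ab}=\langle\gamma_a\gamma_b\rangle-\delta_{ab}$ equal to $O_hJO_h^*$.

A superscript $0$ refers to the field $h_0$. The angle $\Delta_k=\vartheta_k-\vartheta_k^0$ satisfies

$$\cos\Delta_k=\frac{1+hh_0-(h+h_0)\cos k}{e_ke^0_k},\qquad \sin\Delta_k=\frac{(h-h_0)\sin k}{e_ke_k^0}.$$

After the quench, $\Gamma_t=e^{-i\mathsf Ht}\Gamma_0e^{i\mathsf Ht}$ reads

$$\Gamma_t=O_h\widetilde\Gamma_tO_h^*,\qquad \widetilde\Gamma_t=\cos\Delta\,J+V_t,\qquad V_t=\sin\Delta\;e^{-2i\epsilon tJ}L. \tag{1}$$

This matrix is Hermitian and imaginary, and $\Gamma_t^2=1$. By the Riemann–Lebesgue lemma, $V_t$ drops out of each matrix element as $t\to\infty$. This defines the stationary state, labelled $t=\infty$, in which $-i\langle\gamma_{j+n,1}\gamma_{j,2}\rangle$ equals

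$$g_n=\int_k e^{ikn}e^{i\vartheta_k}\cos\Delta_k. \tag{2}$$

### 2.2 Ordered states and locality

For $h<1$ one has $\vartheta_k=\sum_{n\ge1}h^n\sin(nk)/n$. Hence $\gamma\mapsto O_h\gamma$ is the unit-time evolution generated by a translation-invariant, spin-flip-invariant Hamiltonian whose $(n+1)$-site couplings are $O(h^n)$. Call this automorphism of the spin algebra $\beta_h$. It is an explicit instance of quasi-adiabatic continuation [13].

Let $\omega_\uparrow$ and $\omega_\downarrow$ be the product states polarised along $\pm x$. Both have covariance $J$, so $\omega_\uparrow\circ\beta_h$ and $\omega_\downarrow\circ\beta_h$ are the two ordered ground states. In them $\langle\sigma^x\rangle=\pm2\mu_h$, with $\mu_h=(1-h^2)^{1/8}/2$ [14].

Let $\alpha_t$ be the Heisenberg evolution with $H(h)$. We set

$$\omega_t^{+}=\omega_\uparrow\circ\beta_{h_0}\circ\alpha_t,\qquad \omega_t^{-}=\omega_\downarrow\circ\beta_{h_0}\circ\alpha_t,\qquad \omega_t=\tfrac12(\omega_t^++\omega_t^-),\qquad \mu(t)=\tfrac12\omega_t^+(\sigma^x_j).$$

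The three states agree on operators that are even under spin flip, where they obey Wick's theorem with covariance (1).

We use the Lieb–Robinson bound for exponentially decaying interactions [15,16] in the following form. If $A$ acts on an interval of $n$ sites, there is an operator $A^R$, supported within distance $R$ of that interval, such that

$$\|\beta_{h_0}\alpha_t(A)-A^R\|\le Cn\|A\|\,e^{-c(R-vt)},\qquad \|A^R\|\le\|A\|. \tag{3}$$

Here $v$ is a constant, and $A^R$ is Hermitian if $A$ is. At $t=0$ the estimate applies to $\beta_h$, uniformly for $h\le h_*<1$.

## 3 Probability distribution function of the order parameter

As in [8], we study $M_\ell=\frac12\sum_{j=1}^\ell\sigma^x_j$ in the symmetric state $\omega_t$. Its PDF $P_\ell(m,t)$ lives on $m\in\mathbb Z+\ell/2$, and its generating function is

$$F_\ell(\lambda,t)=\sum_mP_\ell(m,t)e^{i\lambda m}=\operatorname{Re}\,\omega_t^+(e^{i\lambda M_\ell}).$$

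In this section $h_0$ and $h$ are fixed.

### 3.1 Strings of $\sigma^x$

An even product of operators $\sigma^x$ equals $B_S=\prod_{j\in S}B_j$ for a finite set $S$ of bonds.

**Lemma 1.** *If $S$ contains $d$ consecutive bonds, then*

$$|\omega_t(B_S)|\le Ce^{-c\min(t,d)},$$

*with constants independent of $S$, $d$ and $t$. For a Majorana monomial that differs from $B_S$ by $p$ factors, the bound holds with $C$ replaced by $Ce^{p/4}$.*

*Proof.* Let $E$ project on the indices of an even Majorana monomial $A$. By Wick's theorem, $|\omega_t(A)|=|\operatorname{pf}(E\Gamma_tE)|$. Since $\Gamma_t^2=1$,

$$|\omega_t(A)|^4=\det\left[1-E\Gamma_t(1-E)\Gamma_tE\right]\le\exp\left[-\|(1-E)\Gamma_tE\|_2^2\right], \tag{4}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Each row of $\Gamma_t$ has unit norm, so adding or removing one index changes the exponent by at most 1. It therefore suffices to treat $A=B_S$.

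Put $w_t(r)=\|(\Gamma_t)_{r,0}\|_2^2$, so that $\sum_rw_t(r)=2$. Every residue class modulo $r$ that meets $S$ contains a bond $j\in S$ with $j+r\notin S$. Therefore

$$\|(1-E)\Gamma_tE\|_2^2=\sum_rw_t(r)\,\#\{j\in S:j+r\notin S\}\ge\sum_rw_t(r)\min(|r|,d).$$

From (1) and dominated convergence,

$$\sum_rw_t(r)e^{-iqr/t}=\int_k\operatorname{tr}\left[\Gamma_t(k)\Gamma_t(k+q/t)\right]\;\xrightarrow{t\to\infty}\;2\int_k\left[\cos^2\Delta_k+\sin^2\Delta_k\cos(2q\epsilon'_k)\right].$$

Under the weights $w_t/2$, the variable $r/t$ thus converges to a law that is not concentrated at zero. Hence $\sum_{|r|>\eta t}w_t(r)\ge c$ for some $\eta>0$ and all large $t$. This proves the bound for large $t$, and bounded times are absorbed in $C$. ∎

### 3.2 Fluctuations of extensive observables

**Lemma 2.** *Let $A_j$ be the translates of a local Hermitian operator. The variance of $\sum_{j=1}^\ell A_j$ in $\omega_t^+$ is at most $C_A\ell$ for all $t\geq 0$. Moreover,*

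$$|\mu(t)|\le Ce^{-ct},\qquad |\omega_t(\sigma^x_0\sigma^x_r)-4\mu(t)^2|\le Ce^{-c|r|}. \tag{5}$$

*Proof.* We may assume that $A$ is a product of Pauli matrices.

If $A$ is even, it is a Majorana monomial. For large $|r|$, each Wick term in the connected correlation of $A_0$ and $A_r$ contains at least two contractions between them. The sum over $r$ is then bounded by a multiple of $\sum_rw_t(r)=2$.

If $A$ is odd, $A_0A_r$ differs from $\sigma_0^x\sigma_r^x$ by a bounded number of Majorana factors. Lemma 1 and Eq. (3) give, respectively,

$$|\omega_t(A_0A_r)|\le Ce^{-c\min(t,|r|)},\qquad |\omega_t(A_0A_r)-\omega_t^+(A)^2|\le Ce^{-c(|r|/2-vt)}.$$

Letting $r\to\infty$ shows that $\omega^+_t(A)^2\le Ce^{-ct}$. Now use the first estimate for $|r|\le4vt$ and the second for $|r|>4vt$. The connected correlation is then at most $Ce^{-c|r|}$ at all times. ∎

### 3.3 A bound on the generating function

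To control individual probabilities we need $F_\ell$ for all $\lambda\in[-\pi,\pi]$. The operator $e^{i\lambda M_\ell}$ rotates the block about the $x$ axis. If the block has a macroscopic transverse component, the rotated state is almost orthogonal to the original one. The next lemma makes this quantitative, and plays the role of the smoothness estimates in classical local limit theorems [17].

**Lemma 3.** *There is a time $t_0$ such that $|F_\ell(\lambda,t)|\le C/(\sqrt\ell\,|\lambda|)$ for all $\ell$, all $t\ge t_0$ and $0<|\lambda|\le\pi$.*

*Proof.* Define

$$A_j=\begin{cases}\sigma_j^z-i\sigma_j^y,&h>h_0,\\ (\sigma_j^z-i\sigma_j^y)(1+\sigma^x_{j-1}\sigma^x_{j+1}),&h<h_0.\end{cases}$$

By (2), as $t\to\infty$ the real part of $\omega_t^+(A_j)$ tends, in the two cases, to

$$-g_1=\omega_0(\sigma^z)+(h-h_0)\int_k\frac{\sin^2k}{e_k^2e_k^0},\qquad\qquad g_{-1}-g_1=2h\int_k\frac{\sin^2k\,\cos\Delta_k}{e_k}.$$

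The first limit is positive. Indeed $\omega_0(\sigma^z)\ge0$, because it is the derivative of the even convex function $h_0\mapsto\int_ke_k^0$. The second is positive because $\cos\Delta_k>0$ when both fields are below 1.

Let $A=\sum_{j=1}^\ell A_j$ and $z=\omega_t^+(A)$. Then $|z|\ge c\ell$ for $t\ge t_0$. Since $[M_\ell,A]=A$, the operator $\mathcal U=e^{i\lambda M_\ell}$ satisfies $\mathcal UA=e^{i\lambda}A\,\mathcal U$. Taking expectations,

$$z\,(e^{i\lambda}-1)\,\omega_t^+(\mathcal U)=\omega_t^+\big(\mathcal U(A-z)\big)-e^{i\lambda}\omega_t^+\big((A-z)\,\mathcal U\big).$$

The right side is $O(\sqrt\ell)$ by the Cauchy–Schwarz inequality and Lemma 2. ∎

## 4 Quench dynamics from an ordered state

### 4.1 Asymptotic form of the distribution

The stationary two-point function is $\mathcal D_r=\det(g_{i-j})_{i,j=1}^r$, with $\mathcal D_0=1$. It decays exponentially by Lemma 1. Define

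$$\sigma^2=\frac14+\frac12\sum_{r\ge1}\mathcal D_r,\qquad G_\ell(m)=\frac{e^{-m^2/(2\ell\sigma^2)}}{\sqrt{2\pi\ell\sigma^2}}.$$

For $h_0=0$, the determinants computed in [8] give $\sigma^2=2/h^2-5/4$ if $h\le1$, and $\sigma^2=3/4$ if $h\ge1$.

**Theorem 1.** *Let $0\le h_0<1$, $h>0$ and $h\ne h_0$. Then $\sigma^2>0$, and*

$$\sum_m\left|P_\ell(m,t)-\tfrac12G_\ell\big(m-\ell\mu(t)\big)-\tfrac12G_\ell\big(m+\ell\mu(t)\big)\right|\longrightarrow0 \tag{6}$$

*whenever $\ell\to\infty$ and $t\to\infty$, at any relative rate. The same holds at $t=\infty$, with $\mu=0$.*

*Proof.* Appendix A shows that, for each fixed $u$,

$$F_\ell(u/\sqrt\ell,t)-\cos\big(u\sqrt\ell\,\mu(t)\big)e^{-\sigma^2u^2/2}\longrightarrow0. \tag{7}$$

Taking $t=\ell$ and using Lemma 3 gives $e^{-\sigma^2u^2/2}\le C/|u|$ for all $u\neq0$. Hence $\sigma^2>0$.

Let $R_\ell(m)$ be the expression inside the modulus in (6). By Poisson summation, the Gaussian mixture has Fourier series $\cos(\lambda\ell\mu(t))e^{-\ell\sigma^2\lambda^2/2}+O(e^{-c\ell})$ on $[-\pi,\pi]$. Apply Parseval's identity and put $\lambda=u/\sqrt\ell$. The integrand tends to zero by (7), and is bounded by $C\min(1,u^{-2})$ by Lemma 3. Therefore

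$$\sum_mR_\ell(m)^2=o(\ell^{-1/2}).$$

By Cauchy–Schwarz, the points within distance $N\sqrt\ell$ of $\pm\ell\mu(t)$ contribute $o(1)$ to (6) for each fixed $N$. The other points contribute at most $C/N^2$, by Lemma 2 and Chebyshev's inequality. Letting $N\to\infty$ proves (6).

For $t=\infty$, choose finite times $t_\ell$ so large that $\ell\mu(t_\ell)\to0$ and $\sum_m|P_\ell(m,t_\ell)-P_\ell(m,\infty)|\to0$. ∎

### 4.2 Relaxation time

The distance from the stationary PDF is

$$d_\ell(t)=\tfrac12\sum_m|P_\ell(m,t)-P_\ell(m,\infty)|.$$

By Theorem 1, it depends asymptotically on the single variable $y=\sqrt\ell\,|\mu(t)|/\sigma$. In the variable $x=m/(\sigma\sqrt\ell)$, the ratio of the limiting densities is $e^{-y^2/2}\cosh(xy)$. This ratio is below 1 exactly when $|x|<x_y\equiv y^{-1}\operatorname{arccosh}e^{y^2/2}$. Hence, as $\ell,t\to\infty$,

$$d_\ell(t)=\Psi(y)+o(1),\qquad \Psi(y)=2\Phi(x_y)-\Phi(x_y-y)-\Phi(x_y+y), \tag{8}$$

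where $\Phi$ is the standard normal distribution function. The profile $\Psi$ tends to 0 as $y\to0$ and to 1 as $y\to\infty$.

By (5), the PDF is therefore stationary after a time $C\log\ell$ for every quench. This includes quenches to the critical point and to the paramagnetic phase.

Within the ordered phase we can say more. There $\mu(t)>0$ at all times, and

$$\lim_{t\to\infty}\frac{\log\mu(t)}t=-\frac1\tau,\qquad \frac1\tau=-\int_0^\pi\frac{dk}\pi\,\epsilon_k'\log\cos\Delta_k. \tag{9}$$

This rate is the result of [1]. Appendix B includes a proof for completeness.

**Corollary.** *Suppose in addition that $h<1$, and let $t_\ell^*=(\tau/2)\log\ell$. For every $0<\eta<1$, as $\ell\to\infty$,*

$$\inf_{0\le t\le(1-\eta)t_\ell^*}d_\ell(t)\to1,\qquad \sup_{t\ge(1+\eta)t_\ell^*}d_\ell(t)\to0.$$

*Proof.* Along sequences with $t\to\infty$, combine (8) and (9). For bounded times $\mu(t)\ge c>0$, so Lemma 2 shows that the PDF concentrates at $|m|\ge c\ell/2$. The stationary PDF concentrates at $|m|=O(\sqrt\ell)$. ∎

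Abrupt convergence of this kind is called cutoff, and is known for the stochastic Ising model [18]. Here it occurs under unitary evolution, long before the reduced density matrix of the block relaxes, which takes a time at least of order $\ell$ [19].

If one also uses the sharper asymptotics $\mu(t)\simeq\text{const}\times e^{-t/\tau}$ given in [1], then $y\propto e^{-(t-t_\ell^*)/\tau}$ in (8). The transition then has width of order $\tau$.

## 5 Scaling limit for weak quenches

The stationary correlation length diverges as $h-h_0\to0$. Blocks of comparable size have a non-Gaussian PDF, and the source of its scaling form is a dilute gas of kinks. We let $\ell\to\infty$, with $h$ and $h_0$ varying in $[0,h_*]$ for some $h_*<1$, in such a way that

$$\frac{(h-h_0)^2\,\ell}{8(1-h^2)}\to a\in(0,\infty),\qquad \frac{4ht}{\ell}\to s\in(0,\infty]. \tag{10}$$

We allow $t=\infty$. The scaling regime of [8] is the special case $h_0=0$, $t=\infty$.

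### 5.1 Time-dependent scaling function

Let $U=\sin\theta$, where $\theta$ has density $(4/\pi)\sin^2\theta$ on $(0,\pi/2)$. Place intervals $[x,x+sU]$ on the real line, with left endpoints forming a Poisson process of intensity $a/2$ and with independent copies of $U$. Define

$$\zeta(x)=\pm(-1)^{\#\{\text{intervals containing }x\}},\qquad X_{a,s}=\int_0^1\zeta(x)\,dx,$$

where the overall sign is chosen by a fair coin. For $s=\infty$, let $\zeta$ change sign at the points of a Poisson process of intensity $a$.

We also need $\varphi_s(y)=\mathbb E\min(sU,y)$. One has $\varphi_\infty(y)=y$, and $\varphi_s(y)=8s/(3\pi)$ for $y\ge s$. For $y=s\sin\chi$ with $0\le\chi<\pi/2$,

$$\varphi_s(y)=\frac{4s}\pi\left(\frac23-\cos\chi+\frac{\cos^3\chi}3\right)+y\left(1-\frac{2\chi-\sin2\chi}\pi\right).$$

**Theorem 2.** *In the limit (10), $M_\ell/(\ell\mu_h)$ converges in distribution to $X_{a,s}$. For every real $u$,*

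$$F_\ell\Big(\frac u{\ell\mu_h},t\Big)\to\sum_{n\ge0}(-u^2)^n\!\!\int\limits_{0<x_1<\dots<x_{2n}<1}\!\!\!\exp\Big[2a\sum_{i<j}(-1)^{i+j}\varphi_s(x_j-x_i)\Big]\,d^{2n}x. \tag{11}$$

The $n$-th integral is at most $1/(2n)!$, so the series is entire. The fields enter the limit only through $a$ and $s$. The same scaling function thus holds throughout the ordered phase.

We prove the theorem in three steps.

**Step 1: kinks in the dressed state.** Let $\tilde\omega=\omega_t\circ\beta_h^{-1}$. This state is invariant under spin flip and has covariance $\widetilde\Gamma_t$. Put $\delta=h-h_0$, and let $n_j=(1-B_j)/2$ count the kinks. Their density is $\rho=\int_k\sin^2(\Delta_k/2)$. We also define the pair amplitude

$$f_t(r)=\int_ke^{ikr}\sin\Delta_k\,e^{-2i\epsilon_kt},\qquad f_\infty=0.$$

Let $E$ project on a finite set $S$ of bonds. For $0\le\kappa\le2$, Wick's theorem and the Pfaffian minor expansion give

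$$\tilde\omega\Big(\prod_{j\in S}(1-\kappa n_j)\Big)^2=\det(1+\kappa Z),\qquad Z=\tfrac12E\,(\cos\Delta-1+JV_t)\,E.$$

Here $\|Z\|=O(|\delta|)$. For small $\delta$ the expectation therefore does not vanish, and it is positive by continuity in $\kappa$.

The matrix $J$ commutes with $E$ and anticommutes with $V_t$. The block of $V_t$ at distance $r$ has squared Hilbert–Schmidt norm $2|f_t(r)|^2$. Thus

$$\operatorname{Tr}Z=-2\rho|S|,\qquad \operatorname{Tr}Z^2=-\tfrac12\sum_{i,j\in S}|f_t(i-j)|^2+O(|\delta|^3|S|).$$

Expanding the logarithm of the determinant, we obtain, uniformly in $t$ and $S$,

$$\log\tilde\omega\Big(\prod_{j\in S}(1-\kappa n_j)\Big)=-\kappa\rho|S|+\frac{\kappa^2}8\sum_r|f_t(r)|^2\,|S\cap(S+r)|+O(|\delta|^3|S|). \tag{12}$$

**Step 2: the Poisson limit.** Appendix C shows that $\ell\rho\to a$. For finite $t$ it also shows that $\ell\sum_r|f_t(r)|^2\to4a$, and that $|r|/(4ht)$, weighted by $|f_t(r)|^2$, converges in law to $U$.

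Let $S$ be a union of a fixed number of intervals, whose endpoints divided by $\ell$ converge to those of a set $\mathcal S\subset\mathbb R$. Then $|S\cap(S+r)|/\ell-|\mathcal S\cap(\mathcal S+r/\ell)|\to0$ uniformly in $r$. Since $|\delta|^3\ell\to0$, Eq. (12) becomes

$$\tilde\omega\Big(\prod_{j\in S}(1-\kappa n_j)\Big)\to\exp\Big[-\kappa a|\mathcal S|+\frac{\kappa^2a}2\,\mathbb E\,|\mathcal S\cap(\mathcal S+sU)|\Big]. \tag{13}$$

The last term is absent if $s=\infty$.

Take $\kappa=2$ and $\mathcal S=\bigcup_i[x_{2i-1},x_{2i}]$. The left side is a product of $2n$ operators $\sigma^x$, and the right side is $\exp[-2a\,\mathbb E|\mathcal S\setminus(\mathcal S+sU)|]$.

This equals $\mathbb E\prod_i\zeta(x_i)$. Indeed, $\prod_i\zeta(x_i)$ changes sign once for each interval with exactly one endpoint in $\mathcal S$. The number of such intervals is Poisson with mean $a\,\mathbb E|\mathcal S\setminus(\mathcal S+sU)|$. For $s=\infty$ the same holds with mean $a|\mathcal S|$.

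The indicator that $[x,x+r]$ has exactly one endpoint in $\mathcal S$ is $\big(\sum_i(-1)^i\mathbf 1_{x\le x_i\le x+r}\big)^2$. Integrating it over $x$ gives

$$|\mathcal S\setminus(\mathcal S+r)|=-\sum_{i<j}(-1)^{i+j}\min(r,x_j-x_i).$$

So $\mathbb E\prod_i\zeta(x_i)$ is the integrand of (11).

**Step 3: return to the physical spins.** For an interval $I$, let $\Pi_I^\uparrow$ and $\Pi_I^\downarrow$ project on the two fully aligned configurations of $I$, and let $\Pi_I$ be their sum. If $A$ is supported in a proper subset of $I$, then

$$\Pi_IA\Pi_I=\omega_\uparrow(A)\,\Pi_I^\uparrow+\omega_\downarrow(A)\,\Pi_I^\downarrow. \tag{14}$$

Take $R=\lceil\log^2\ell\rceil$ and $I_j=[j-R-1,j+R+1]$. Equations (3) and (14) give

$$\Pi_{I_j}\,\beta_h(\sigma^x_j)\,\Pi_{I_j}=2\mu_h\,\sigma_j^x\,\Pi_{I_j}+O(e^{-cR}).$$

Also $\tilde\omega(1-\Pi_{I_j})\le(2R+2)\rho$. For any projector $\Pi$, one has $|\tilde\omega(A)-\tilde\omega(\Pi A\Pi)|\le2\|A\|\,\tilde\omega(1-\Pi)^{1/2}$. Apply this with $\Pi=\prod_i\Pi_{I_{j_i}}$. If the intervals $I_{j_1},\dots,I_{j_{2n}}$ are disjoint, we get

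$$\omega_t\Big(\prod_i\sigma^x_{j_i}\Big)=\tilde\omega\Big(\prod_i\beta_h(\sigma^x_{j_i})\Big)=(2\mu_h)^{2n}\,\tilde\omega\Big(\prod_i\sigma_{j_i}^x\Big)+O\big(e^{-cR}+\sqrt{R\rho}\big).$$

The error vanishes in the limit, and so does the fraction of tuples with overlapping intervals. By Step 2 and dominated convergence, the even moments of $M_\ell/(\ell\mu_h)$ converge to those of $X_{a,s}$. The odd moments vanish. Both variables are bounded, so Theorem 2 follows. ∎

The theorem also explains the streams seen numerically in [8]. For $s<1$, a single interval inside the block gives $X_{a,s}=\pm(1-2sU)$. The density of $U$ has an inverse-square-root singularity at $U=1$. The limiting PDF therefore has fronts at $m=\pm\mu_h(\ell-8ht)$. For small $h$ these move at the speed $4h$ reported in [8].

### 5.2 Stationary scaling function

For $s=\infty$, $\zeta$ is the telegraph process of Goldstein and Kac [20,21]. Exponentiating its two-state generator sums (11) to

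$$F_\ell\Big(\frac u{\ell\mu_h},\infty\Big)\to e^{-a}\left[\cosh\sqrt{a^2-u^2}+\frac{a\sinh\sqrt{a^2-u^2}}{\sqrt{a^2-u^2}}\right]. \tag{15}$$

The corresponding law has atoms of weight $e^{-a}/2$ at $x=\pm1$. For $|x|<1$ it has the density

$$\frac{ae^{-a}}2\left[I_0\big(a\sqrt{1-x^2}\big)+\frac{I_1\big(a\sqrt{1-x^2}\big)}{\sqrt{1-x^2}}\right],$$

where $I_0$ and $I_1$ are modified Bessel functions. This is also the magnetisation law of a block in the classical Ising chain at low temperature [22].

For $h_0=0$ we have $a=h^2\ell/8$ and $\mu_h\to1/2$. At $\lambda=2u/\ell$, the scaling formula in Sec. 6 of [8] tends to

$$e^{-a}\cos u+(1-e^{-a})\,e^{-u^2/(2a)}.$$

This differs from (15) for every $a$, because its Gaussian term gives weight to $|m|>\ell/2$. For example, it predicts

$$\langle(2M_\ell/\ell)^2\rangle=e^{-a}+\frac{1-e^{-a}}{a},$$

which tends to the impossible value 2 as $a\to0$. Equation (15) gives $(2a-1+e^{-2a})/(2a^2)$, and so does the exact two-point function of [8]. The Gaussian term of that formula must therefore be replaced by the Bessel density above. Its finite-$\ell$ three-state formula is not affected.

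## 6 Memory of the initial order

The first term of the formula in [8] is correct. We now prove it on the scale of single spin flips, and extend it to all initial fields and scaled times. Let $P^{GS}_\ell$ be the PDF in the symmetric ground state $\omega^{GS}$ of $H(h)$.

**Theorem 3.** *In the limit (10),*

$$\lim_{\eta\downarrow0}\,\limsup\sum_{|m|\ge(1-\eta)\ell\mu_h}\left|P_\ell(m,t)-W\,P_\ell^{GS}(m)\right|=0,\qquad W=\exp\Big[-\frac a2\big(1+\varphi_s(1)\big)\Big].$$

*Proof.* Take $R=\lceil\log^2\ell\rceil$ and $\Pi=\Pi_{[-R,\ell+R+1]}$. Equation (13) with $\kappa=1$ and $\mathcal S=[0,1]$ gives $\tilde\omega(\Pi)\to W$. In the Poisson model, $W$ is the probability that no endpoint falls in $(0,1)$. Hence $W=\mathbb P(|X_{a,s}|=1)$.

By (3), (14) and spin-flip symmetry,

$$\tilde\omega\big(\Pi\,\beta_h(\phi(M_\ell))\,\Pi\big)=W\,\omega^{GS}(\phi(M_\ell))+o(1), \tag{16}$$

uniformly over functions $\phi$ with $|\phi|\le1$.

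Let $\mathcal Q$ be the image under $\beta_h$ of the projector on $|M_\ell|\ge(1-\eta)\ell\mu_h$. Represent $\tilde\omega$ by a unit vector $\Omega$. By (3), $M_\ell$ has variance $O(\ell)$ in each ordered ground state. Equation (16) and Chebyshev's inequality then give $\|(1-\mathcal Q)\Pi\Omega\|\to0$.

It follows that $\langle\mathcal Q\Omega,\Pi\Omega\rangle\to W$, and so

$$\limsup\|\mathcal Q\Omega-\Pi\Omega\|^2=\limsup\tilde\omega(\mathcal Q)-W\le\mathbb P(1-\eta\le|X_{a,s}|<1).$$

The inequality uses Theorem 2, and its right side vanishes as $\eta\downarrow0$.

Now let $|\phi|\le1$ be supported on $|m|\ge(1-\eta)\ell\mu_h$. Then

$$\omega_t(\phi(M_\ell))=\langle\mathcal Q\Omega,\beta_h(\phi(M_\ell))\,\mathcal Q\Omega\rangle.$$

This differs from the left side of (16) by at most $2\|\mathcal Q\Omega-\Pi\Omega\|$. Taking the supremum over $\phi$ completes the proof. ∎

With probability $W$ the block contains no quasiparticle, and then it has the statistics of the post-quench ground state. For $s\le1$ one has $W=\exp[-a/2-4as/(3\pi)]$. As $s\to\infty$ the weight decreases to $e^{-a}$, which for $h_0=0$ is the value $e^{-h^2\ell/8}$ found in [8].

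## 7 Conclusion

We have obtained the time-dependent PDF of the Ising order parameter for every ordered initial field, in two limits.

For large blocks, the PDF consists of two Gaussians that merge on a time scale logarithmic in the block size. For weak quenches and blocks of the order of the correlation length, it is given by the two-parameter function (11), and it retains a ground-state component of weight $W$. The stationary limit (15) corrects the scaling formula of [8] and extends it to the whole ordered phase.

These results are limit laws. They give no closed formula at finite $\ell$, and they do not describe exponentially rare values of the magnetisation. Critical initial states, to which the estimate (3) does not apply, are also left open.

## A Gaussian limit of the generating function

We prove (7). By (5) and dominated convergence, the variance of $M_\ell$ in $\omega_t^+$ is $\ell\sigma^2+o(\ell)$ as $\ell,t\to\infty$. Passing to subsequences, it suffices to treat two cases.

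**Case 1: $t/\log\ell$ is bounded.** Use (3), with $R$ a large multiple of $\log\ell$, to approximate each $\beta_{h_0}\alpha_t(\sigma_j^x)$ within $\ell^{-2}$. Let $M'$ be half the sum of the approximants. Then $\|\beta_{h_0}\alpha_t(M_\ell)-M'\|\le1/\ell$.

In the product state $\omega_\uparrow$, a connected correlation function of $n$ approximants is bounded by a constant depending on $n$. It vanishes unless their supports form a connected set. The $n$-th cumulant of $M'$ is therefore $O(\ell R^{n-1})$, which is $o(\ell^{n/2})$ for $n\ge3$. Hence

$$\omega_t^+\big(e^{iu(M_\ell-\ell\mu(t))/\sqrt\ell}\big)\to e^{-\sigma^2u^2/2}.$$

Multiplying by $e^{iu\sqrt\ell\mu(t)}$ and taking the real part gives (7).

**Case 2: $t/\log\ell\to\infty$.** Now $\sqrt\ell\,\mu(t)\to0$, and we compute the moments in $\omega_t$. The odd ones vanish.

Expand $(2M_\ell)^{2n}$, sort the sites as $j_1\le\dots\le j_{2n}$, and put $r_i=j_{2i}-j_{2i-1}$. Each term equals $B_S$ with $S=\bigcup_i[j_{2i-1},j_{2i})$. Fix $d$. By Lemma 1, the terms with $\max_ir_i>d$ contribute at most

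$$C_n\Big(\ell^n\sum_{r>d}r^{n-1}e^{-cr}+\ell^{2n}e^{-ct}\Big),$$

and $\ell^{2n}e^{-ct}\to0$.

Among the remaining terms, only $O(\ell^{n-1})$ have two different pairs that share a site. For the others, the Pfaffian equals $\prod_i\omega_t(\sigma^x_0\sigma^x_{r_i})$ plus terms containing an entry of $\Gamma_t$ that links different pairs. By Cauchy–Schwarz, $\sum_{|r|\le\ell}w_t(r)^{1/2}=O(\sqrt\ell)$. These extra terms therefore sum to $O(\ell^{n-1/2})$.

For given $r_1,\dots,r_n$, there are $(1+o(1))\,\ell^n/n!$ positions for the pairs. Each sorted tuple arises from $(2n)!/2^{\#\{i:r_i=0\}}$ tuples. Letting $\ell,t\to\infty$ and then $d\to\infty$, we find

$$\frac{\omega_t(M_\ell^{2n})}{\ell^n}\to\frac{(2n)!}{4^n\,n!}\Big(\frac12+\sum_{r\ge1}\mathcal D_r\Big)^n=(2n-1)!!\,\sigma^{2n}.$$

These are the Gaussian moments, and (7) follows.

## B Decay of the magnetisation for $h<1$

Let $\mathsf P$ project on the bonds $j\ge0$, and put $\mathsf Q=1-\mathsf P$. Define $T_t=\mathsf P\Gamma_t\mathsf P$ and $Y=\mathsf Q\Gamma_t\mathsf P$. On the range of $\mathsf P$ one has $T_t^2=1-Y^*Y$.

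Widom's theorem [23] concerns a smooth matrix symbol $A$ whose determinant is nonzero and has winding number zero. It states that the block Toeplitz determinant of order $n$, divided by $\exp(n\int_k\log\det A)$, tends to $\det[(\mathsf PA\mathsf P)(\mathsf PA^{-1}\mathsf P)]$.

Here $\Gamma_t^{-1}=\Gamma_t$ and $\det\Gamma_t(k)=-1$. The determinant of order $n$ has modulus $\omega_t(\sigma_0^x\sigma_n^x)^2$. Together with (5), this gives

$$(2\mu(t))^4=\det(1-Y^*Y). \tag{17}$$

**A uniform gap.** The operator $\mathsf Q\mathsf H\mathsf P$ has a single nonzero entry. So the vectors $\psi=\mathsf P\psi$ with $\psi_{0,1}=0$ satisfy $\mathsf H\psi=\mathsf P\mathsf H\psi$. By (1), for these vectors,

$$\operatorname{Re}\langle\mathsf H\psi,T_t\psi\rangle=\langle\psi,\epsilon\cos\Delta\;\psi\rangle.$$

Hence $\|T_t\psi\|\ge b\|\psi\|$ on a subspace of codimension one, where $b=\min(\epsilon\cos\Delta)/\max\epsilon>0$. The spectral projection of $T_t$ on $(-b,b)$ therefore has rank at most one.

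Since $T_t$ is imaginary, its spectrum is symmetric, and the only possible spectral point in $(-b,b)$ is zero. As $T_t$ is norm-continuous in $t$, the dimension of its kernel is then constant. It is zero at $t=0$, because the off-diagonal entry of $\Gamma_0$ is $ie^{i\vartheta^0_k}$ and $\cos\vartheta^0_k>0$.

Thus $\|Y\|^2\le1-b^2$ for all $t$. By (17) and continuity, $\mu(t)>0$.

**Traces.** The operators $[\mathsf P,O_h]$ and $[\mathsf P,\cos\Delta]$ are trace class and independent of $t$. Up to an error bounded in $t$, we may therefore replace $Y$ by $\mathsf QV_t\mathsf P$ in $\operatorname{Tr}(Y^*Y)^p$.

Put $\nu=\sin\Delta\,e^{-2i\epsilon t}$. Then $V_t=\nu\frac{1+J}2L+\bar\nu\frac{1-J}2L$. The trace splits into $\operatorname{Tr}(\mathsf P\bar\nu\mathsf Q\nu\mathsf P)^p$, for scalar symbols, and the same expression with $\nu$ and $\bar\nu$ exchanged.

Consider the diagonal element at a site $x$ with $x/t\to\xi>0$, and translate $x$ to the origin. The translated $\mathsf P$ tends strongly to 1. The position operator $\hat x$ satisfies

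$$e^{2i\epsilon t}\,\hat x\,e^{-2i\epsilon t}=\hat x+2t\epsilon',$$

and $\epsilon'$ has no level set of positive measure. So the translated $\bar\nu\mathsf Q\nu$ tends strongly to multiplication by $\sin^2\Delta\,\mathbf 1_{2\epsilon'<-\xi}$. The diagonal element therefore tends to $\int_k\sin^{2p}\Delta_k\,\mathbf 1_{2\epsilon'_k<-\xi}$.

For $t\ge1$, this element is at most $\sum_{r<-x}|f_t(r)|^2\le\min(1,Ct^2/x^2)$. Summing over $x$ by dominated convergence, and adding the equal contribution with $\nu$ and $\bar\nu$ exchanged, we obtain

$$\frac1t\operatorname{Tr}(Y^*Y)^p\to\frac2\pi\int_0^\pi\epsilon'_k\sin^{2p}\Delta_k\,dk.$$

Finally, $\operatorname{Tr}(Y^*Y)^p\le(1-b^2)^{p-1}\operatorname{Tr}Y^*Y$. We may thus take the limit term by term in

$$\log\det(1-Y^*Y)=-\sum_{p\ge1}\frac1p\operatorname{Tr}(Y^*Y)^p.$$

With (17), this proves (9).

## C Distribution of the pair length

We work in the limit (10). Passing to a subsequence, we may assume that $h$ converges.

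Uniformly in $k$, one has $\sin\Delta_k/\delta=\sin k/e_k^2+O(\delta)$. Also $\sin k/e_k^2=\sum_{n\ge1}h^{n-1}\sin nk$, so that

$$\int_k\frac{\sin^2k}{e_k^4}=\frac1{2(1-h^2)}.$$

It follows that $\ell\rho\to a$. For finite $t$, it also follows that $\ell\sum_r|f_t(r)|^2=\ell\int_k\sin^2\Delta_k\to4a$.

Put $T=4ht$, which tends to infinity. The function $\epsilon'_k/(2h)=\sin k/e_k$ has a derivative bounded uniformly in $h\le h_*$. With $\nu$ as in Appendix B,

$$\frac1{\delta^2}\sum_r|f_t(r)|^2e^{-iqr/T}=\frac1{\delta^2}\int_k\bar\nu(k)\,\nu(k+q/T)=\int_k\frac{\sin^2k}{e_k^4}\,e^{-iq\sin k/e_k}+o(1).$$

Thus $|r|/T$ converges in law to $\sin k/e_k$, where $k\in(0,\pi)$ has density proportional to $\sin^2k/e_k^4$.

To identify this law, define $\theta\in(0,\pi)$ by $e^{ik}-h=e_ke^{i\theta}$, and put $\varrho=\sqrt{1-h^2\sin^2\theta}$. Then

$$\frac{\sin k}{e_k}=\sin\theta,\qquad e_k=\varrho-h\cos\theta=\frac{1-h^2}{\varrho+h\cos\theta},\qquad dk=\frac{e_k}\varrho\,d\theta.$$

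Therefore

$$\frac{\sin^2k}{e_k^4}\,dk=\frac{\sin^2\theta}{1-h^2}\Big(1+\frac{h\cos\theta}\varrho\Big)\,d\theta.$$

The term with $\cos\theta$ cancels between $\theta$ and $\pi-\theta$. The limit is thus $U=\sin\theta$ with density $(4/\pi)\sin^2\theta$ on $(0,\pi/2)$, for every $h$.
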